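\documentclass[journal]{IEEEtran}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Cm}{\mathbf{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\tmr}{tmr}

\begin{document}
\title{The Chain Bound is Tight for All Linear Demands, and TDMA is Optimal for All Groupcasts, if and only if Topology is Chordal Bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
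Yi, Sun, Jafar and Gesbert solved topological interference management (TIM) and index coding on chordal bipartite topologies for independent unicast messages. We solve index coding on these topologies when the sources hold arbitrary, possibly dependent, linear functions of the data and the destinations demand arbitrary linear functions. Over every finite field, a scalar linear code found in polynomial time meets a lower bound that we call the chain bound. On every other topology there are linear demands for which no code meets it. For message demands the construction is a schedule, so TDMA achieves the all-groupcast degrees of freedom (DoF) region of TIM exactly on chordal bipartite topologies. Over an arbitrary field, the construction proves the 1989 conjecture of Cohen, Johnson, Rodman and Woerdeman that the minimal rank of a partial matrix with a chordal bipartite pattern equals its triangular minimal rank.
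\end{abstract}

\section{Introduction}
In topological interference management (TIM) \cite{Jafar_TIM}, the transmitters of a wireless network know which links are present but not their gains. In index coding \cite{BBJK}, one broadcast serves several receivers that already hold parts of the data. A single bipartite topology graph describes an instance of either problem, and their linear solutions correspond \cite{Jafar_TIM}. Both problems are open in general, so it is valuable to find topologies on which every demand can be handled optimally.

Demands come in three levels of generality. A unicast message is wanted by one destination, and a groupcast message by a set of destinations. In linear computation broadcast \cite{LDH,Sun_Jafar}, demands and side information are arbitrary linear functions of the data. The optimal rate of this last problem is known for two users \cite{Sun_Jafar} and three users \cite{Yao_3}, and generic symmetric instances are treated in \cite{Yao_generic}; see \cite{Malak} for a recent account. Finding the best scalar linear code is a rank minimization problem. It is NP-hard \cite{Peeters}, although it is tractable over a fixed finite field under bounded treewidth assumptions \cite{Perles}. We begin from a class of topologies, of unbounded treewidth, on which the first level is completely understood.

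\subsection{Unicast on Chordal Bipartite Networks \cite{YSJG}}
A bipartite graph is chordal bipartite if it has no chordless cycle of length six or more. Extending a result of Maleki and Jafar on one-dimensional convex networks \cite{Maleki_Jafar}, Yi, Sun, Jafar and Gesbert \cite{YSJG} proved that these are exactly the topologies on which TDMA (fractional coloring) achieves the DoF (capacity) region of every unicast message set. The region is given by the clique inequalities of the message conflict graph. Later work studied orthogonal access under decoded message passing \cite{Yi_Caire} and under perturbations of a chordal topology \cite{Liang}.

The proof in \cite{YSJG} has two parts. The acyclic bound of \cite{BBJK,Neely} applies to every clique, and the conflict graph is perfect by a theorem of \cite{CST}. The second part has an extension, due to Cameron and Hell \cite{Cameron_Hell}, that applies to groupcast conflict graphs.

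\subsection{Beyond Unicast Messages}
Once destinations demand functions, there is no graph of messages to color. An optimal code may have to make a destination combine several broadcast symbols (Example~\ref{ex:linear}). The acyclic bound does survive. One reveals the sources in some order, and charges each for what it contributes to the demands that have become decodable. We call the result the chain bound.

Whether this bound is tight is an old question in linear algebra. Suppose each source holds one independent symbol and each destination wants one linear combination. Write the demands as the rows of a matrix, and erase the entries at which the destination knows the source. A scalar linear code of length $\ell$ then amounts to a completion of rank at most $\ell$. Cohen, Johnson, Rodman and Woerdeman \cite{CJRW} conjectured in 1989 that, for a chordal bipartite pattern, the minimal rank of a completion is already forced by some triangular subpattern. They showed that no other pattern has this property.

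Woerdeman solved the triangular case \cite{W89} and proved the conjecture for banded patterns \cite{W93}. Bernstein, Blekherman and Sinn \cite{BBS} determined the minimal rank on chordal bipartite patterns when all fully specified minors are nonzero. That hypothesis excludes the matrices of index coding, where interference is expressed by zeros. Grossmann and Woerdeman \cite{GW} analyzed cycles and recorded the conjecture as undecided, and Shitov \cite{Shitov} showed that triangular ranks do not bound the minimal rank in general. To our knowledge the conjecture has remained open.

We are thus led to ask: \emph{does a chordal bipartite topology make the chain bound achievable for all linear demands, or only for demands that can be scheduled?}

\subsection{Summary of Contribution}
We prove three theorems with one construction.
\begin{enumerate}
\item The chain bound is the optimal broadcast rate for all linear sources and demands exactly when the topology is chordal bipartite. This contains the capacity region of \cite{YSJG} and the two-user linear result of \cite{Sun_Jafar}. It holds for any number of users and any finite field, with block length one and a strong converse.
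\item The TDMA theorem of \cite{YSJG} holds for all groupcast message sets. For $M$ sources, the DoF region has a description with $O(M^2)$ auxiliary variables and inequalities, apart from nonnegativity.
\item The conjecture of \cite{CJRW} is true over every field.
\end{enumerate}

Perfect graphs play no role in the proofs. We embed the sets of sources heard by the destinations in a family called a vine, in which each set is the union of two members that are smaller by one element. This structure is known from the theory of totally balanced hypergraphs \cite{Anstee,Lehel} and from statistics \cite{Bedford}; see \cite{Tran} for the connection. Our contribution is to build optimal codes for all sets of the vine simultaneously, each extending those below it. A single step is similar in spirit to the block completions of \cite{W89} and to the two-user scheme of \cite{Sun_Jafar}. The code lengths obey a longest path recursion, and a longest path is a matching converse.

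The answer to our question is therefore that \emph{the topologies on which unicast can be scheduled optimally are exactly those on which every linear demand can be served at the chain bound.}

\section{System Model}
There are $M$ sources and $N$ destinations, indexed by $[M]=\{1,\dots,M\}$ and $[N]$. Destination $j$ \emph{hears} a set $\Gamma_j\subseteq[M]$ of sources. The topology graph $\Gc$ joins destination $j$ to the sources in $\Gamma_j$. For $S\subseteq[M]$, let
\begin{align*}
J(S)=\{j\in[N]: S\subseteq\Gamma_j\}
\end{align*}
be the set of destinations that hear all of $S$. We write $S-a$ for $S\setminus\{a\}$ and $S+a$ for $S\cup\{a\}$. Given an ordering $\pi$ of the sources, we put $S_l=\{\pi(1),\dots,\pi(l)\}$ and $S_0=\emptyset$.

\subsection{Topological Interference Management Problem (TIM)}
Let $\Mc$ be a finite set of independent messages. Message $m$ originates at a source $s(m)$ and is wanted by a nonempty set $\Delta(m)$ of destinations that hear $s(m)$. Each source encodes only its own messages, with average power at most $P$. Destination $j$ observes
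\begin{align*}
Y_j(t)=\sum_{i\in\Gamma_j}g_{ji}X_i(t)+\xi_j(t),
\end{align*}
where $\xi_j$ is white complex Gaussian noise of unit variance. The gains are constant in time. The sources know only that $1\le|g_{ji}|\le g_{\max}$, and a code must be reliable for all such gains. A destination knows the gains of the sources whose messages it wants. The DoF region is the closure of the set of limits of $(R_m/\log P)_{m\in\Mc}$ as $P\to\infty$, over achievable rates $R_m$.

\subsection{Index Coding and Linear Demands}
In the corresponding index coding problem, an encoder that knows all messages broadcasts over a noiseless link of unit capacity. Destination $j$ knows the messages of all sources outside $\Gamma_j$.

More generally, a \emph{linear instance} on $\Gc$ over a field $\FF$ consists of matrices $G_1,\dots,G_M$ and $F_1,\dots,F_N$ acting on a data vector $x\in\FF^D$. Source $i$ holds $W_i=G_ix$. The sources may be dependent, and together they determine $x$, so $\bigcap_i\ker G_i=0$. Destination $j$ knows $(W_i)_{i\notin\Gamma_j}$ and wants $F_jx$.

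For $\FF=\FF_q$, a code of block length $n$ maps $n$ independent uniform data vectors to a broadcast $Y\in\Yc$. Encoder and decoders are arbitrary functions. The code \emph{succeeds} if every destination recovers all $n$ of its demands. The optimal rate $\beta$ is the infimum of $\limsup_n\frac1n\log_q|\Yc|$ over sequences of codes whose success probability tends to one. A \emph{scalar linear code of length $\ell$} broadcasts $\Phi x\in\FF^\ell$ for a fixed matrix $\Phi$, and succeeds for every $x$.

\subsection{Key Definitions}
\begin{definition}[All-Groupcast]
The all-groupcast message set has one message for each source $i$ and each nonempty set of destinations that hear $i$.
\end{definition}

\begin{definition}[Conflict and TDMA]
Two distinct messages conflict if some destination of one hears the source of the other. A clique is a set of pairwise conflicting messages. TDMA shares time among conflict-free sets of messages, and its region is the convex hull of their indicator vectors. In index coding the messages of such a set are added together, and the scheme is called fractional coloring.
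\end{definition}

For $a\in S$, let
\begin{align*}
\Mc(a,S)=\{m: s(m)=a,\ \Delta(m)\cap J(S)\neq\emptyset\}.
\end{align*}
For $Q\subseteq\Mc$ we write $d(Q)=\sum_{m\in Q}d_m$.

\begin{definition}[Chain Bound]
For a linear instance and $a\in S\subseteq[M]$, put
\begin{align*}
E_S&=\{x: G_ix=0\text{ for all }i\notin S\},\\
Z_S&=\{x\in E_S: F_jx=0\text{ for all }j\in J(S)\},\\
w(a,S)&=\dim E_S-\dim(E_{S-a}+Z_S).
\end{align*}
The chain bound is
\begin{align*}
L=\max_\pi\sum_{l=1}^M w(\pi(l),S_l).
\end{align*}
\end{definition}

Let $F_S$ be the stack of the matrices $F_j$, $j\in J(S)$. Its kernel on $E_S$ is $Z_S$, so
\begin{align}\label{eq:wrank}
w(a,S)=\dim F_SE_S-\dim F_SE_{S-a}.
\end{align}
Over $\FF_q$ this equals $I(F_Sx;W_a\mid (W_i)_{i\notin S})$ in $q$-ary units. If the demands are independent messages, message $m$ having $k_m$ symbols, then $w(a,S)=k(\Mc(a,S))$ and $L$ is the usual acyclic bound.

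\begin{definition}[Vine]
A vine on a finite set is a family $\Vc$ of subsets that contains $\emptyset$ and the whole set, and in which every $S\in\Vc$ with $|S|\ge2$ has two distinct elements $a,b$ such that
\begin{itemize}
\item[(V1)] $S-a$, $S-b$ and $S-a-b$ belong to $\Vc$;
\item[(V2)] every member of $\Vc$ that is properly contained in $S$ is contained in $S-a$ or in $S-b$.
\end{itemize}
An \emph{arc} is a pair $(S-c,S)$ of members of $\Vc$ with $c\in S$. A \emph{vine for $\Gc$} is a vine on $[M]$ that contains every $\Gamma_j$.
\end{definition}

\begin{definition}[Minimal Ranks \cite{CJRW,GW}]
The pattern of a partial (block) matrix $\Am$ is the set of its specified positions, viewed as a bipartite graph on rows and columns. The least rank of a completion is $\mr(\Am)$. A pattern is triangular if the sets of rows specified in its columns are totally ordered by inclusion. The triangular minimal rank $\tmr(\Am)$ is the maximum of $\mr(\Am|\Tc)$ over triangular subpatterns $\Tc$, where $\Am|\Tc$ keeps only the entries in $\Tc$.
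\end{definition}

\section{Main Result}
We state the result for linear demands first.

\begin{theorem}\label{thm:linear}
Fix a finite field $\FF_q$. The equality $\beta=L$ holds for every linear instance on $\Gc$ if and only if $\Gc$ is chordal bipartite. More precisely:
\begin{itemize}
\item[(i)] On any topology, a code of block length $n$ succeeds with probability at most $|\Yc|\,q^{-nL}$.
\item[(ii)] If $\Gc$ is chordal bipartite, every linear instance has a scalar linear code of length $L$. It can be found with polynomially many field operations.
\item[(iii)] If $\Gc$ has a chordless cycle of length $2r\ge6$, then some instance with independent sources has $L=2$ and $\beta\ge 2r/(r-1)$.
\end{itemize}
\end{theorem}
\begin{proof}
Given in Section~\ref{sec:linear}.
\end{proof}

\begin{remark}
Any two-user linear computation broadcast problem is an instance with three sources: one for the side information of each user, and one holding $x$ that both users hear. A topology with two destinations is always chordal bipartite, so Theorem~\ref{thm:linear} covers the linear case of \cite{Sun_Jafar}. For three users the same representation contains a chordless $6$-cycle. Some linearity assumption is needed, since for nonlinear instances entropies do not determine the optimal rate even with two users \cite{Sun_Jafar}.
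\end{remark}

\begin{example}\label{ex:linear}
Take four independent symbols $W_1,\dots,W_4$ and five destinations, with demands given by the rows of
\begin{align*}
\begin{bmatrix}
1&1&?&?\\
1&?&1&?\\
1&?&?&1\\
0&1&1&?\\
1&?&1&0
\end{bmatrix}.
\end{align*}
A question mark denotes side information. For instance, destination $4$ hears $\{1,2,3\}$, knows $W_4$ and wants $W_2+W_3$. The topology is chordal bipartite. The ordering $(1,2,3,4)$ has weights $1,1,0,0$, and the two symbols
\begin{align*}
W_1+W_2+W_3,\qquad W_1+W_4
\end{align*}
serve all five destinations. Hence $\beta=L=2$. Destination $4$ has to combine both symbols. No single symbol serves two of the destinations $3,4,5$, so a scalar linear code in which each destination reads only one symbol needs length $3$.
\end{example}

When the demands are messages, no combining is needed, and the result applies to the wireless problem as well.

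\begin{theorem}\label{thm:tdma}
TDMA (fractional coloring) achieves the all-groupcast DoF (capacity) region of TIM (index coding) exactly when $\Gc$ is chordal bipartite. In that case there is a vine $\Vc$ for $\Gc$ with $M^2$ arcs, and for every message set $\Mc$ the region consists of the $d\ge0$ that satisfy the following equivalent conditions.
\begin{itemize}
\item[(a)] $d(Q)\le1$ for every clique $Q$.
\item[(b)] $\sum_{l=1}^M d(\Mc(\pi(l),S_l))\le1$ for every ordering $\pi$.
\item[(c)] There are reals $(y_S)_{S\in\Vc}$ with $y_\emptyset=0$, $y_{[M]}\le1$ and
\begin{align*}
y_S\ge y_{S-a}+d(\Mc(a,S))
\end{align*}
for every arc $(S-a,S)$.
\end{itemize}
\end{theorem}
\begin{proof}
Given in Section~\ref{sec:tdma}.
\end{proof}

For unicast messages, condition (a) is the region of \cite{YSJG}. Condition (c) avoids listing the cliques.

\begin{example}
On the topology of Example~\ref{ex:linear}, let sources $1,2,3,4$ each send one message, to the destination sets $\{1,3\}$, $\{1,4\}$, $\{2,5\}$ and $\{3\}$ respectively. The DoF region is given by $d\ge0$ and
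\begin{align*}
d_1+d_2+d_3\le1,\qquad d_1+d_3+d_4\le1.
\end{align*}
These inequalities come from the orderings $(1,3,2,4)$ and $(1,4,3,2)$.
\end{example}

Our last theorem is the conjecture of \cite{CJRW}.

\begin{theorem}\label{thm:rank}
Over any field, every partial (block) matrix $\Am$ with a chordal bipartite pattern satisfies $\mr(\Am)=\tmr(\Am)$. A completion of minimal rank, and a triangular subpattern that certifies it, can be found with polynomially many field operations.
\end{theorem}
\begin{proof}
Given in Section~\ref{sec:rank}.
\end{proof}

\begin{remark}
The fractional minimal rank of \cite{GW} lies between $\tmr$ and $\mr$. It therefore equals $\mr$ on chordal bipartite patterns, as conjectured there.
\end{remark}

\section{Conclusion}
Chordal bipartite topologies are tractable well beyond unicast. They admit a vine of sub-networks whose optimal codes can be chosen consistently, and this settles linear computation broadcast, groupcast TIM and minimal rank completion on them. A single chordless cycle of length at least six destroys the tightness of the chain bound, even if nonlinear codes are allowed. Which further bounds are needed in the presence of such cycles is left open.

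\section{Proofs}
\subsection{Graph Theoretic Preliminaries}
The only structural result that we use without proof is the nest point theorem for totally balanced ($\beta$-acyclic) hypergraphs. In our terms it reads as follows.

\begin{lemma}[From \cite{Brouwer_Kolen}; see also \cite{Brault}]\label{lem:nest}
If $\Gc$ is chordal bipartite and $M\ge1$, there is a source $c$ such that the sets $\Gamma_j$ containing $c$ are totally ordered by inclusion.
\end{lemma}

The next lemma is a form of the structure theory in \cite{Anstee,Lehel}. We derive it from Lemma~\ref{lem:nest} in Section~\ref{sec:vine}.

\begin{lemma}\label{lem:vine}
If $\Gc$ is chordal bipartite, there is a vine for $\Gc$ with $1+M(M+1)/2$ members and $M^2$ arcs. It can be found in polynomial time.
\end{lemma}

Given a vine $\Vc$ on $[M]$ and weights $w(a,S)$, define $\lambda$ on $\Vc$ by $\lambda(\emptyset)=0$ and
\begin{align}\label{eq:lambda}
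\lambda(S)=\max_{a\in S:\ S-a\in\Vc}\big\{\lambda(S-a)+w(a,S)\big\}.
\end{align}
For $|S|\ge2$, (V2) shows that the maximum ranges over exactly the two elements $a,b$ of (V1). Following maximizers from $[M]$ down to $\emptyset$ gives an ordering $\pi$ with
\begin{align}\label{eq:path}
\lambda([M])=\sum_{l=1}^M w(\pi(l),S_l).
\end{align}

The following two lemmas are the core of the paper. They are proved in Sections~\ref{sec:glue} and~\ref{sec:schedule}.

\begin{lemma}\label{lem:glue}
Let $\Vc$ be a vine on $[M]$. For every linear instance, over any field, there are subspaces $(K_S)_{S\in\Vc}$ such that
\begin{itemize}
\item[(K1)] $K_S\subseteq Z_S$;
\item[(K2)] $K_S\cap E_U=K_U$ whenever $U\in\Vc$ and $U\subseteq S$;
\item[(K3)] $\dim E_S-\dim K_S=\lambda(S)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:schedule}
Let $\Vc$ be a vine for $\Gc$. Let each message $m$ consist of an integer number $k_m\ge0$ of packets, and put $w(a,S)=k(\Mc(a,S))$. Then the packets can be partitioned into $\lambda([M])$ classes so that, for every $j$, each packet wanted by destination $j$ is the only packet of its class with source in $\Gamma_j$.
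\end{lemma}

\subsection{Proof of Theorem \ref{thm:linear}}\label{sec:linear}
{\bf Sufficiency:} We start with the bound (i), which implies $\beta\ge L$. Fix a code, an ordering $\pi$ attaining $L$, and $y\in\Yc$. Let $\Omega_y\subseteq(\FF_q^D)^n$ be the set of data blocks on which the code broadcasts $y$ and succeeds.

Suppose $x,x'\in\Omega_y$ and $x-x'\in E_S^n$. A destination $j\in J(S)$ knows only sources outside $S$, so it has the same side information under $x$ and $x'$. It also sees the same broadcast, and it is correct in both cases. Its demands under $x$ and $x'$ therefore agree. Hence $x-x'\in Z_S^n$.

Let $c_l$ be the largest number of points of $\Omega_y$ in one coset of $E_{S_l}^n$. Since $E_\emptyset=0$ and $E_{[M]}=\FF_q^D$, we have $c_0\le1$ and $c_M=|\Omega_y|$. By the previous paragraph, the points of $\Omega_y$ in a coset of $E_{S_l}^n$ lie in one coset of $(E_{S_{l-1}}+Z_{S_l})^n$. Splitting it into cosets of $E_{S_{l-1}}^n$ gives
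\begin{align*}
c_l\le c_{l-1}\,q^{n(\dim E_{S_l}-\dim E_{S_{l-1}}-w(\pi(l),S_l))}.
\end{align*}
Thus $|\Omega_y|\le q^{n(D-L)}$. Summing over $y$ and dividing by $q^{nD}$ proves (i).

For (ii), take the vine of Lemma~\ref{lem:vine} and the subspaces of Lemma~\ref{lem:glue}. By (K3), there is a matrix $\Phi$ with $\lambda([M])$ rows whose kernel is $K_{[M]}$. For every $j$ we have $\Gamma_j\in\Vc$ and $j\in J(\Gamma_j)$, so (K2) and (K1) give
\begin{align*}
\ker\Phi\cap\bigcap_{i\notin\Gamma_j}\ker G_i
=K_{[M]}\cap E_{\Gamma_j}=K_{\Gamma_j}\subseteq\ker F_j.
\end{align*}
Hence there are matrices $\Psi_j$ and $\Lambda_{ji}$ with
\begin{align}\label{eq:decode}
F_j=\Psi_j\Phi+\sum_{i\notin\Gamma_j}\Lambda_{ji}G_i.
\end{align}
This is a decoding rule for destination $j$, and its derivation is valid over any field. The length $\lambda([M])$ is at most $L$ by \eqref{eq:path}, and at least $L$ by (i). The proof of Lemma~\ref{lem:glue} uses a bounded number of Gaussian eliminations for each of the $O(M^2)$ members of $\Vc$, which gives the complexity claim.

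{\bf Necessity:} We prove (iii). The instance is a twisted cycle of the kind studied in \cite{CJRW,GW}, and the ratio $r/(r-1)$ was found for linear codes in \cite{GW}. The argument below covers all codes.

Label the sources and the destinations of the cycle by $[r]$, so that $\Gamma_j\cap[r]=\{j,j+1\}$ for $j<r$ and $\Gamma_r\cap[r]=\{r,1\}$. The other sources hold nothing, and the other destinations want nothing. Let $x=(W_1,\dots,W_r)$ with $W_i\in\FF_q^2$. Destination $j<r$ wants $W_j+W_{j+1}$, and destination $r$ wants
\begin{align*}
W_r+\Theta W_1,\qquad \Theta=\begin{bmatrix}0&1\\-1&1\end{bmatrix}.
\end{align*}
Both $\Theta$ and $\Theta-I$ have determinant $1$.

We first check that $L=2$. A source outside $[r]$ has weight zero in every ordering. The first cycle source has weight at most $2$, with equality if it comes first overall. Now suppose that $S$ contains distinct cycle sources $a$ and $a'$. Since $r\ge3$, at most one cycle destination lies in $J(S)$. If there is one, the coefficient of $W_{a'}$ in its demand is invertible. In either case \eqref{eq:wrank} gives $w(a,S)=0$.

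Consider codes whose success probability tends to one. All variables now denote blocks of length $n$, and entropies are $q$-ary. The partial sums $V_l=W_1+\dots+W_l$, $l\in[r]$, are independent and uniform. For $j<r$, the tuple $V_{-j}=(V_l)_{l\ne j}$ is equivalent to the side information of destination $j$ together with its demand. That demand has entropy $2n$ given the side information, so Fano's inequality gives
\begin{align*}
H(Y\mid V_{-j})\le H(Y)-2n+o(n).
\end{align*}
By the chain rule and the independence of the $V_l$,
\begin{align*}
H(Y\mid V_r)&=\sum_{j<r}I(Y;V_j\mid V_1,\dots,V_{j-1},V_r)\\
&\le\sum_{j<r}I(Y;V_j\mid V_{-j})\\
&\le(r-1)\big(H(Y)-2n\big)+o(n).
\end{align*}
Given $V_r$ and $W_2,\dots,W_{r-1}$, the sum $W_1+W_r$ is known while $W_1$ is still uniform. The demand of destination $r$ is $(W_1+W_r)+(\Theta-I)W_1$, so it is still uniform as well. It becomes decodable once $Y$ is given, and therefore
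\begin{align*}
H(Y\mid V_r)\ge H(Y\mid V_r,W_2,\dots,W_{r-1})\ge2n-o(n).
\end{align*}
Together these bounds give $(r-1)H(Y)\ge2rn-o(n)$, which proves (iii).

\subsection{Proof of Theorem \ref{thm:tdma}}\label{sec:tdma}
{\bf Sufficiency:} Let $\Vc$ be the vine of Lemma~\ref{lem:vine}. Write $\Dc$ for the DoF (capacity) region, $\Dc_0$ for the TDMA region, and $\Dc_a,\Dc_b,\Dc_c$ for the regions defined by (a), (b), (c). It suffices to show
\begin{align*}
\Dc_0\subseteq\Dc\subseteq\Dc_b\subseteq\Dc_c\subseteq\Dc_0,
\qquad \Dc_0\subseteq\Dc_a\subseteq\Dc_b.
\end{align*}
A conflict-free set is received without interference and meets each clique at most once, so $\Dc_0\subseteq\Dc$ and $\Dc_0\subseteq\Dc_a$. For a fixed ordering, write $\Mc_l=\Mc(\pi(l),S_l)$. These sets are disjoint. A message of $\Mc_l$ has a destination that hears the source of every message in $\Mc_1\cup\dots\cup\Mc_l$. Hence $\bigcup_l\Mc_l$ is a clique, and $\Dc_a\subseteq\Dc_b$.

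The inclusion $\Dc\subseteq\Dc_b$ is the acyclic bound \cite{Jafar_TIM,Neely}, and we include the short argument. In TIM, set all gains to $1$ and let $\tilde Y_l=\sum_{i\in S_l}X_i^n+\xi^n$, where $\xi^n$ is independent unit noise. From $\tilde Y_l$ and the inputs of the sources outside $S_l$, one can simulate the output of any destination in $J(S_l)$, and so decode $\Mc_l$. Those inputs are independent of $\tilde Y_l$ and the messages in $\Mc_l$ taken together. Fano's inequality and data processing give
\begin{align*}
nR(\Mc_l)&\le I(X_{\pi(l)}^n;\tilde Y_l)+o(n)\\
&=h(\tilde Y_l)-h(\tilde Y_{l-1})+o(n).
\end{align*}
The sum over $l$ telescopes. As the inputs are independent, we obtain $\sum_lR(\Mc_l)\le\log(1+MP)$, which implies (b).

In index coding, let $W_i$ denote all messages of source $i$. Fano's inequality gives
\begin{align*}
nR(\Mc_l)\le I\big(Y;W_{\pi(l)}\mid (W_i)_{i\notin S_l}\big)+o(n).
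\end{align*}
By the chain rule these mutual informations sum to at most $H(Y)\le n$, which is (b).

If $d\in\Dc_b$, compute $\lambda$ from the weights $d(\Mc(a,S))$ and take $y_S=\lambda(S)$. Then \eqref{eq:lambda} and \eqref{eq:path} show that $d\in\Dc_c$.

Finally, let $d\in\Dc_c$, let $t$ be a positive integer, and put $k_m=\lfloor td_m\rfloor$. For the weights $k(\Mc(a,S))$, induction on $|S|$ gives $\lambda(S)\le ty_S$, so $\lambda([M])\le t$. Lemma~\ref{lem:schedule} partitions the packets into at most $t$ classes, each consisting of packets of distinct, pairwise non-conflicting messages. Using one slot per class shows $(k_m/t)_m\in\Dc_0$. Since $\Dc_0$ is closed, letting $t\to\infty$ gives $d\in\Dc_0$.

{\bf Necessity:} This direction is due to \cite{YSJG}, since unicast messages suffice. We write out the schemes for completeness.\footnote{For fixed channels and even $r$, the arXiv version of \cite{YSJG} uses the tuple with $1/3$ on each edge of the cycle. When $6$ divides $r$, TDMA achieves that tuple by coloring the edges cyclically with three colors. We therefore use the sum-DoF value $(r+1)/2$, which \cite{YSJG} quotes from \cite{CBIA} for time-varying channels.} Label a chordless $2r$-cycle, $r\ge3$, as in Section~\ref{sec:linear}, and silence all other sources. Each message $m_i$ will send one symbol in two channel uses, along a vector $v_i\in\{(1,0),(0,1),(1,1)\}$. Any two distinct vectors from this set are independent over every field. In index coding, the sum of these signals is broadcast.

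If $r$ is odd, let $m_i$ go from source $i$ to destination $i$, and choose cyclically consecutive $v_i$ to be distinct. Each destination can project out its one interferer, so the sum DoF is $r/2$. Cyclically consecutive messages conflict, so TDMA gives at most $(r-1)/2$.

If $r$ is even, let $m_i$ go from source $i$ to destination $i$ for $1\le i<r$. Let $m_r$ go from source $r$ to destination $r-1$, and let $m_0$ go from source $1$ to destination $r$. Choose $v_2,\dots,v_r$ with consecutive vectors distinct and $v_2\ne v_r$, and set $v_0=v_2$ and $v_1=v_r$. Destination $1$ receives its symbol along $v_r$ and all interference along $v_2$. At destination $r$ the roles of these two vectors are exchanged. Each other cycle destination receives two symbols along independent vectors. The sum DoF is thus $(r+1)/2$. The messages $m_0,m_1,\dots,m_r$ form an odd cycle of conflicts, so TDMA gives at most $r/2$.

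\subsection{Proof of Theorem \ref{thm:rank}}\label{sec:rank}
Clearly $\tmr(\Am)\le\mr(\Am)$. For the other inequality, regard the block columns as sources and the block rows as destinations, with $\Gamma_j$ the set of specified positions in block row $j$. Let $G_i$ be the projection onto the coordinates of block column $i$. Let $F_j$ be block row $j$ with its unspecified entries set to zero.

By \eqref{eq:decode}, $\Psi_j\Phi$ agrees with $F_j$ in the block columns of $\Gamma_j$. The matrix with block rows $\Psi_j\Phi$ is therefore a completion of $\Am$. It factors through $\Phi$, so
\begin{align*}
\mr(\Am)\le\lambda([M]).
\end{align*}

Take the ordering in \eqref{eq:path}, write $J_l=J(S_l)$, and let
\begin{align*}
\Tc=\{(j,\pi(l)): l\in[M],\ j\in J_l\}.
\end{align*}
This is a subpattern of $\Am$, and it is triangular because $J_1\supseteq\dots\supseteq J_M$. It contains each rectangle $J_l\times S_l$. Let $\Cm$ be any completion of $\Am|\Tc$. Deleting rows cannot increase the rank that new columns add to old ones, so
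\begin{align*}
&\rank\Cm[\,\cdot\,,S_l]-\rank\Cm[\,\cdot\,,S_{l-1}]\\
&\qquad\ge\rank\Am[J_l,S_l]-\rank\Am[J_l,S_{l-1}]\\
&\qquad=w(\pi(l),S_l),
\end{align*}
where the last step is \eqref{eq:wrank}. Summing over $l$ gives $\rank\Cm\ge\lambda([M])$. Hence $\tmr(\Am)\ge\lambda([M])\ge\mr(\Am)$. The completion and $\Tc$ are both produced by the algorithm of Theorem~\ref{thm:linear}(ii).

\subsection{Proof of Lemma \ref{lem:vine}}\label{sec:vine}
If $U\subsetneq S$ are members of a vine, there is an arc $(S-a,S)$ with $U\subseteq S-a$. This follows from (V1) and (V2) when $|S|\ge2$, and is trivial when $|S|=1$. Consequently, any collection of members that is totally ordered by inclusion extends to one containing a member of every size.

We use induction on $M$. For $M=1$ take $\{\emptyset,\{1\}\}$. For $M\ge2$, let $c$ be the source given by Lemma~\ref{lem:nest}. Deleting $c$ leaves a chordal bipartite graph, so there is a vine $\Vc'$ on $[M]-c$ containing every $\Gamma_j-c$. The sets $\Gamma_j-c$ with $c\in\Gamma_j$ are totally ordered by inclusion. They therefore all occur in a sequence
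\begin{align*}
\emptyset=C_0\subset C_1\subset\dots\subset C_{M-1}=[M]-c
\end{align*}
of members of $\Vc'$ with $|C_l|=l$. Put
\begin{align*}
\Vc=\Vc'\cup\{C_l+c: 0\le l\le M-1\}.
\end{align*}
This family contains $\emptyset$, $[M]$ and every $\Gamma_j$.

No new member is contained in an old one, so (V1) and (V2) still hold for the members of $\Vc'$. For $S=C_l+c$ with $l\ge1$, take $a=c$ and let $b$ be the element of $C_l\setminus C_{l-1}$. The three sets in (V1) are $C_l$, $C_{l-1}+c$ and $C_{l-1}$, which all lie in $\Vc$. A member properly contained in $S$ either omits $c$, or equals $C_k+c$ with $k<l$ and so omits $b$. This is (V2).

The step adds one singleton and $M-1$ larger members, hence $2M-1$ arcs. This gives the stated counts. The source $c$ and the sequence $(C_l)$ can be found by direct search in polynomial time.

\subsection{Proof of Lemma \ref{lem:glue}}\label{sec:glue}
We use two facts that follow from the definitions:
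\begin{align}\label{eq:facts}
E_A\cap E_B=E_{A\cap B},\qquad Z_A\subseteq Z_S\ \text{ if }A\subseteq S.
\end{align}
The second holds because $E_A\subseteq E_S$ and $J(S)\subseteq J(A)$.

We construct the subspaces in order of increasing $|S|$. Put $K_\emptyset=0$, and put $K_S=Z_S$ when $|S|=1$. Since $E_\emptyset=0$, these choices satisfy (K1)--(K3).

Now let $|S|\ge2$. Take $a,b$ as in (V1) and (V2), and write $A=S-a$, $B=S-b$ and $T=S-a-b$. We first combine the two kernels already built, by setting
\begin{align*}
K'=K_A+K_B.
\end{align*}
By (K1) and \eqref{eq:facts}, $K'\subseteq Z_S$. Since $K_B\subseteq E_B$, \eqref{eq:facts} and (K2) give
\begin{align*}
K_B\cap E_A=K_B\cap E_T=K_T\subseteq K_A.
\end{align*}
If $u\in K_A$, $v\in K_B$ and $u+v\in E_A$, then $v\in K_B\cap E_A$, so $u+v\in K_A$. The same argument applies with $A$ and $B$ exchanged. Thus
\begin{align}\label{eq:restrict}
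K'\cap E_A=K_A,\qquad K'\cap E_B=K_B.
\end{align}

Next we enlarge $K'$ inside $Z_S$ while preserving \eqref{eq:restrict}. Let
\begin{align*}
P_A=K'+(Z_S\cap E_A),\qquad P_B=K'+(Z_S\cap E_B).
\end{align*}
By \eqref{eq:restrict}, the quotients $P_A/K'$ and $P_B/K'$ have dimensions
\begin{align*}
p_A&=\dim(Z_S\cap E_A)-\dim K_A,\\
p_B&=\dim(Z_S\cap E_B)-\dim K_B.
\end{align*}
Apply Lemma~\ref{lem:complement} of the Appendix to these two subspaces of $Z_S/K'$. It yields $K_S$ with $K'\subseteq K_S\subseteq Z_S$ and
\begin{gather*}
K_S\cap P_A=K_S\cap P_B=K',\\
\dim Z_S-\dim K_S=\max\{p_A,p_B\}.
\end{gather*}
In particular, (K1) holds.

For (K2), note that $K_S\cap E_A\subseteq Z_S\cap E_A\subseteq P_A$. Hence $K_S\cap E_A\subseteq K'$, and \eqref{eq:restrict} gives $K_S\cap E_A=K_A$. Likewise $K_S\cap E_B=K_B$. By (V2), any $U\in\Vc$ properly contained in $S$ lies in $A$ or in $B$, say in $A$. Then $K_S\cap E_U=K_A\cap E_U=K_U$. The case $U=S$ is trivial.

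For (K3), the dimension formula for $E_A+Z_S$ gives
\begin{align*}
&\dim E_S-\dim Z_S+p_A\\
&\quad=\dim E_S-\dim(E_A+Z_S)+\dim E_A-\dim K_A\\
&\quad=w(a,S)+\lambda(A).
\end{align*}
The same identity holds with $b$ and $B$ in place of $a$ and $A$. Therefore $\dim E_S-\dim K_S$ equals
\begin{align*}
\max\{w(a,S)+\lambda(A),\ w(b,S)+\lambda(B)\}=\lambda(S).
\end{align*}

\subsection{Proof of Lemma \ref{lem:schedule}}\label{sec:schedule}
We repeat the previous construction with partitions in place of subspaces. Let $\Pc_S$ be the set of packets whose source lies in $S$. Call a packet of $\Pc_S$ \emph{$S$-protected} if it is wanted by some destination in $J(S)$. For $a\in S$, source $a$ has exactly $w(a,S)$ such packets. We build partitions $\Pi_S$ of $\Pc_S$, for $S\in\Vc$, such that
\begin{itemize}
\item[(P1)] every $S$-protected packet is a class by itself;
\item[(P2)] $\Pi_S$ restricts to $\Pi_U$ on $\Pc_U$ whenever $U\in\Vc$ and $U\subseteq S$;
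\item[(P3)] $\Pi_S$ has $\lambda(S)$ classes.
\end{itemize}
If $|S|\le1$, every packet of $\Pc_S$ is $S$-protected, and we take the partition into singletons.

For $|S|\ge2$, define $a,b,A,B,T$ as in Section~\ref{sec:glue}. Both $\Pi_A$ and $\Pi_B$ restrict to $\Pi_T$ on $\Pc_A\cap\Pc_B=\Pc_T$. For each class of $\Pi_T$, unite the class of $\Pi_A$ and the class of $\Pi_B$ that contain it. Keep the other $\lambda(B)-\lambda(T)$ classes of $\Pi_B$, which contain only packets of source $a$. Keep also the other $\lambda(A)-\lambda(T)$ classes of $\Pi_A$, which contain only packets of source $b$.

This gives a partition $\Pi'$ of $\Pc_S$ with $\lambda(A)+\lambda(B)-\lambda(T)$ classes, which restricts to $\Pi_A$ and to $\Pi_B$. An $S$-protected packet is $A$-protected if it lies in $\Pc_A$, and $B$-protected if it lies in $\Pc_B$. It is therefore a class of $\Pi'$ by itself.

Call a class \emph{free} if it contains no $S$-protected packet. The numbers of free classes lying entirely within source $a$ and entirely within source $b$ are, respectively,
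\begin{align*}
f_a&=\lambda(B)-\lambda(T)-w(a,S),\\
f_b&=\lambda(A)-\lambda(T)-w(b,S).
\end{align*}
Form $\min\{f_a,f_b\}$ disjoint pairs, each with one free class of either kind, and merge each pair to obtain $\Pi_S$. This preserves (P1). It does not change the restrictions to $\Pc_A$ and $\Pc_B$, so (P2) follows from (V2). The number of classes is
\begin{align*}
&\lambda(A)+\lambda(B)-\lambda(T)-\min\{f_a,f_b\}\\
&\quad=\max\{\lambda(A)+w(a,S),\ \lambda(B)+w(b,S)\},
\end{align*}
which is $\lambda(S)$. This proves (P3).

Finally, a packet wanted by destination $j$ is $\Gamma_j$-protected, and $\Gamma_j\in\Vc$. By (P1) and (P2), its class in $\Pi_{[M]}$ contains no other packet of $\Pc_{\Gamma_j}$. So $\Pi_{[M]}$ is the required partition.

\appendix
We record the standard fact on common complements that was used in Section~\ref{sec:glue}. It requires no assumption on the size of the field.

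\begin{lemma}\label{lem:complement}
Let $P$ and $P'$ be subspaces of a finite-dimensional vector space $Z$. There is a subspace $C\subseteq Z$ with $C\cap P=C\cap P'=0$ and $\dim Z-\dim C=\max\{\dim P,\dim P'\}$.
\end{lemma}
\begin{proof}
After enlarging the smaller subspace, we may assume $\dim P=\dim P'$. Extend a basis of $P\cap P'$ by $u_1,\dots,u_s$ to a basis of $P$, and by $u'_1,\dots,u'_s$ to a basis of $P'$. Together these vectors form a basis of $P+P'$. Extend it by $z_1,\dots,z_t$ to a basis of $Z$.

Let $C$ be spanned by the vectors $u_k+u'_k$ and $z_k$, so that $\dim C=s+t=\dim Z-\dim P$. A vector of $C$ has equal coordinates on $u_k$ and $u'_k$. If it lies in $P$, its coordinates on all $u'_k$ and $z_k$ vanish, so it is zero. The argument for $P'$ is symmetric.
\end{proof}

\end{document}
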